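\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{step}{Summary of Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tm}{\mathbb{T}^m}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ord}[2]{{#1}^{(#2)}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Hist}{\mathcal{C}}
\newcommand{\Ps}{P_{\mathrm{s}}}
\newcommand{\Pu}{P_{\mathrm{u}}}

\title{A short proof of higher-order phase reduction\\ for delay-coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bick, Rink and de Wolff showed that the phase dynamics of weakly delay-coupled oscillators can be computed to any order in the coupling strength.
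We give a short, self-contained proof of their theorem.
The flow of the phase equation solves the transport equation for the history exactly, so the history is not an unknown.
Each order then requires one linear equation, which variation of constants reduces to an integral along a straight line.
No Floquet normal form, moving frame or Fourier series is needed.
As a complement, we bound the distance between the approximation and true solutions of the delay equation.
\end{abstract}

\section{Introduction}

Signals in an oscillator network take time to travel from one node to another.
A standard model for $m$ weakly interacting nodes with states $x_j\in\R^{n_j}$ is
\begin{equation}\label{eq:network}
\dot x_j(t)=F_j(x_j(t))+\eps\sum_{k=1}^m G_{j,k}\bigl(x_j(t),x_k(t-\tau_{j,k})\bigr).
\end{equation}
It is a special case of the delay differential equation
\begin{equation}\label{eq:DDE}
\dot x(t)=F(x(t))+\eps G(x_t),\qquad x(t)\in\R^n,
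\end{equation}
in which the history $x_t(s)=x(t+s)$ belongs to $\Hist=C([-\tau,0],\R^n)$.

If every uncoupled node has a hyperbolic periodic orbit, then the product of these orbits is an invariant torus for $\eps=0$.
Phase reduction describes the motion on the perturbed torus by an ordinary differential equation $\dot\phi=f(\phi)$ on $\Tm=(\R/2\pi\mathbb Z)^m$.
Bick, Rink and de Wolff~\cite{BRW} look for $f$ together with maps $e\colon\Tm\to\R^n$ and $E\colon\Tm\times[-\tau,0]\to\R^n$ that give the state and the history at each phase.
These should satisfy the \emph{conjugacy equations}
\begin{subequations}\label{eq:conj}
\begin{align}
\partial_\phi e(\phi)\, f(\phi)&=F(e(\phi))+\eps G(E(\phi,\cdot)),\label{eq:conj-a}\\
\partial_\phi E(\phi,s)\, f(\phi)&=\partial_s E(\phi,s),\label{eq:conj-b}\\
E(\phi,0)&=e(\phi).\label{eq:conj-c}
\end{align}
\end{subequations}
We reprove their main result~\cite[Theorem~1.1]{BRW} for the general equation~\eqref{eq:DDE}, including the normal form statement of~\cite[Lemma~2.8]{BRW}.
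The assumptions are theirs and are recalled in Hypothesis~\ref{hyp} below.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}, and let $\ord e0$, $\ord E0$ and $\ord f0=\omega$ describe the uncoupled torus as in~\eqref{eq:zero}.
An explicit recursion produces smooth maps $\ord e\ell,\ord E\ell,\ord f\ell$, $\ell\ge1$, such that for every $L\geq 0$ the sums
\[
\sum_{\ell=0}^L\eps^\ell\ord e\ell,\qquad
\sum_{\ell=0}^L\eps^\ell\ord E\ell,\qquad
\sum_{\ell=0}^L\eps^\ell\ord f\ell
\]
satisfy \eqref{eq:conj-a} and \eqref{eq:conj-b} up to $O(\eps^{L+1})$, and satisfy~\eqref{eq:conj-c} exactly.
Given $K\in\mathbb N$, one can also arrange that no $\ord f\ell$ contains a Fourier mode $k\in\mathbb Z^m$ with $|k|\le K$ and $\langle k,\omega\rangle\neq0$.
\end{theorem}

The proof is contained in Section~\ref{sec:proof} and has three steps.
First, we solve \eqref{eq:conj-b}--\eqref{eq:conj-c} in closed form.
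Second, we show that one linear equation, which contains no delay, improves any approximate solution by one order.
Third, we integrate that equation.
The later sections are complements and are not used in the proof.
Section~\ref{sec:error} compares the approximation with true solutions, and Section~\ref{sec:sl} treats an example.

The proof in~\cite{BRW} extends the parametrization method of von der Gracht, Nijholt and Rink~\cite{GNR}; see~\cite{MNB} for a recent application of that method.
It expands all three unknowns and obtains two coupled hierarchies of equations.
For the first hierarchy it imports a Floquet frame from~\cite{GNR}, splits the equations in this frame, inverts the frame by pseudo-inverses, and sums Fourier series.
The second consists of inhomogeneous transport equations.
Here the second hierarchy disappears, and the first is solved by the fundamental theorem of calculus.

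The ideas that we combine have a long history.
Expressing delayed values through the flow of a reduced equation is familiar from the reduction of delay equations to ordinary ones~\cite{Chicone,TWZ}, and is used with linear reduced dynamics in~\cite{YGL}.
Correcting a residual with a fixed linearization is standard in the parametrization method~\cite{Haro}.
The integral in Step~3 is a form of Perron's formula for bounded solutions~\cite{Perron}, known on tori as the Green--Samoilenko function~\cite{Samoilenko}.
Our contribution is the shorter route to Theorem~\ref{thm:main} that they provide together.

\section{Phase reduction to arbitrary order}\label{sec:proof}

Smooth means $C^\infty$, in the sense of Fr\'echet for functions on $\Hist$.

\begin{hyp}\label{hyp}\hfill
\begin{itemize}
\item The maps $F\colon\R^n\to\R^n$ and $G\colon\Hist\to\R^n$ are smooth, and $F(x)=(F_1(x_1),\dots,F_m(x_m))$ with $x_j\in\R^{n_j}$.
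\item Each equation $\dot x_j=F_j(x_j)$ has a periodic solution $\Gamma_j$ of minimal period $2\pi/\omega_j>0$. Its Floquet multiplier $1$ is algebraically simple, and no other multiplier has modulus one.
\end{itemize}
\end{hyp}

The orbits need not be stable, and the frequencies may be resonant.
Put $p_j(\theta)=\Gamma_j(\theta/\omega_j)$, $\omega=(\omega_1,\dots,\omega_m)$ and $\partial_\omega=\sum_j\omega_j\partial_{\phi_j}$.
The uncoupled torus is given by
\begin{equation}\label{eq:zero}
\ord e0(\phi)=(p_1(\phi_1),\dots,p_m(\phi_m)),\qquad
\ord E0(\phi,s)=\ord e0(\phi+s\omega),
\end{equation}
and $\partial_\omega\ord e0=F(\ord e0)$.
In this section $O(\eps^\ell)$ stands for $\eps^\ell$ times a smooth function of all variables, including $\eps$.
Thus the error bounds also hold for all derivatives in $\phi$ and $s$.

\subsection{Step 1: Elimination of the history}

\begin{step}[cf.~Lemma~\ref{lem:flow}]
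The history $E$ is obtained from $e$ and the flow of $f$. This leaves one equation, $\Res(e,f)=0$.
\end{step}

\begin{lemma}\label{lem:flow}
Let $e\colon\Tm\to\R^n$ and $f\colon\Tm\to\R^m$ be smooth, and let $\Phi_s$ be the flow of $f$. Then
\begin{equation}\label{eq:E}
E(\phi,s)=e(\Phi_s(\phi))
\end{equation}
satisfies \eqref{eq:conj-b} and \eqref{eq:conj-c}.
\end{lemma}

\begin{proof}
The flow exists for all times because $\Tm$ is compact.
We have $E(\phi,0)=e(\phi)$ and $E(\Phi_t(\phi),s)=E(\phi,s+t)$.
Differentiate the last identity at $t=0$.
\end{proof}

With $E$ given by~\eqref{eq:E}, the error in~\eqref{eq:conj-a} is the \emph{residual}
\[
\Res(e,f)(\phi)=F(e(\phi))+\eps G(E(\phi,\cdot))-\partial_\phi e(\phi)\,f(\phi).
\]
If $e$ and $f$ depend smoothly on parameters, then so do $\Phi$ and $E$.
Since $[-\tau,0]$ is compact, $E(\phi,\cdot)\in\Hist$ is then a smooth function of $\phi$ and the parameters, and hence so is the residual.

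\subsection{Step 2: Reduction to one linear equation}

\begin{step}[cf.~Lemma~\ref{lem:gain}]
The leading term $\eta$ of the residual is removed by solving
\begin{equation}\label{eq:lin}
\partial_\omega u-F'(\ord e0)\,u+\partial_\phi\ord e0\,v=\eta
\end{equation}
for smooth maps $u\colon\Tm\to\R^n$ and $v\colon\Tm\to\R^m$.
\end{step}

\begin{lemma}\label{lem:gain}
Let $(e,f)=(\ord e0,\omega)+O(\eps)$, and suppose that $\Res(e,f)=\eps^\ell\eta(\phi)+O(\eps^{\ell+1})$ for some $\ell\ge1$.
If $(u,v)$ solves~\eqref{eq:lin}, then
\[
\Res(e+\eps^\ell u,\,f+\eps^\ell v)=O(\eps^{\ell+1}).
\]
\end{lemma}

\begin{proof}
Introduce an independent parameter $\mu$. By Taylor's formula,
\[
\Res(e+\mu u,\,f+\mu v)=\Res(e,f)+\mu\,Q(\phi,\eps,\mu)
\]
with $Q$ smooth.
For $\eps=0$ the term with $G$ is absent, so differentiation in $\mu$ gives
\[
Q(\cdot,0,0)=F'(\ord e0)\,u-\partial_\omega u-\partial_\phi\ord e0\,v=-\eta.
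\]
Now set $\mu=\eps^\ell$ and use $Q(\cdot,\eps,\eps^\ell)=-\eta+O(\eps)$.
\end{proof}

\subsection{Step 3: Integration of the linear equation}

\begin{step}[cf.~Lemma~\ref{lem:solve}]
We divide each component of~\eqref{eq:lin} by the fundamental matrix of its oscillator.
The right-hand side becomes the sum of a periodic part, which determines $v$, and two decaying parts, which we integrate to obtain $u$.
\end{step}

Fix $j$, and write $p=p_j$ and $A=F_j'(p)$. The $j$th component of~\eqref{eq:lin} is
\begin{equation}\label{eq:linj}
\partial_\omega u_j-A(\phi_j)\,u_j+p'(\phi_j)\,v_j=\eta_j .
\end{equation}
Let $Y(\theta)$ solve $\omega_jY'=AY$ with $Y(0)=I$, and let $M=Y(2\pi)$ be the monodromy matrix.
Since $A$ is periodic and $\omega_jp''=Ap'$,
\[
Y(\theta+2\pi)=Y(\theta)M,\qquad p'(\theta)=Y(\theta)p'(0).
\]
By Hypothesis~\ref{hyp} we have $I=P_0+\Ps+\Pu$, where the three terms are the real spectral projections of $M$ for the eigenvalue $1$, the eigenvalues inside the unit circle, and those outside.
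The range of $P_0$ is $\R p'(0)$, and $P_0M=P_0$.
The matrices $M^k\Ps$ and $M^{-k}\Pu$ decay exponentially as $k\to+\infty$.

\begin{lemma}\label{lem:solve}
Equation~\eqref{eq:lin} has a smooth solution on $\Tm$ for every smooth $\eta$.
With $h(\phi)=Y(\phi_j)^{-1}\eta_j(\phi)$ for $\phi\in\R^m$, its $j$th component is given by $u_j(\phi)=Y(\phi_j)w(\phi)$ and
\begin{equation}\label{eq:sol}
\begin{aligned}
p'(0)\,v_j(\phi)&=P_0h(\phi),\\
w(\phi)&=\int_{-\infty}^0\Ps h(\phi+t\omega)\,dt-\int_0^\infty\Pu h(\phi+t\omega)\,dt.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The substitution $u_j=Y(\phi_j)w$ turns~\eqref{eq:linj} into
\begin{equation}\label{eq:straight}
\partial_\omega w+p'(0)\,v_j=h .
\end{equation}
Call a smooth function on $\R^m$ \emph{twisted} if it is multiplied by $M^{-1}$ when $\phi_j$ increases by $2\pi$, and is $2\pi$-periodic in the other variables.
This says exactly that its product with $Y(\phi_j)$ is a smooth function on $\Tm$.
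So $h$ is twisted, and therefore so are all its partial derivatives.

Since $P_0M^{-1}=P_0$, the function $P_0h$ is periodic, and $v_j$ is well defined on $\Tm$.
Lowering $\phi_j$ by $2\pi k$ multiplies $h$ by $M^k$.
Hence $\Ps h$ and each of its derivatives decay exponentially as $\phi_j\to-\infty$, uniformly in the other variables.
The same holds for $\Pu h$ as $\phi_j\to+\infty$.
Because $\omega_j>0$, the integrals in~\eqref{eq:sol} converge and may be differentiated arbitrarily often under the integral sign.
The function $w$ is twisted because $M$ commutes with $\Ps$ and $\Pu$, so $u_j$ is a smooth function on $\Tm$.
Finally, $\partial_\omega$ acts on the integrands as $d/dt$.
Thus $\partial_\omega w=\Ps h+\Pu h=h-P_0h$, which is~\eqref{eq:straight}.
\end{proof}

\subsection{The algorithm and the proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from $(e,f)=(\ord e0,\omega)$, whose residual is $\eps G(\ord E0)$.
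For $\ell=1,2,\dots$ do the following.
\begin{itemize}
\item[(i)] Let $\eta$ be the coefficient of $\eps^\ell$ in $\Res(e,f)$.
\item[(ii)] Compute $(\ord e\ell,\ord f\ell)=(u,v)$ from Lemma~\ref{lem:solve}.
\item[(iii)] Add $\eps^\ell(\ord e\ell,\ord f\ell)$ to $(e,f)$.
\end{itemize}
By Lemma~\ref{lem:gain} and induction, the residual after $L$ rounds is $O(\eps^{L+1})$.
By Lemma~\ref{lem:flow}, the map~\eqref{eq:E} satisfies the other two conjugacy equations exactly.

Let $\ord E0,\dots,\ord EL$ be the Taylor coefficients of this map at $\eps=0$.
Later rounds change $e$ and $f$, and hence $E$, by $O(\eps^{L+1})$, so they do not affect these coefficients.
Replacing $E$ by its Taylor polynomial of degree $L$ changes \eqref{eq:conj-a} and \eqref{eq:conj-b} by $O(\eps^{L+1})$.
It preserves~\eqref{eq:conj-c}, since $e$ has degree at most $L$ in $\eps$.

The recursion is explicit, as only Taylor coefficients of the flow enter it.
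These are found by quadrature from
\[
\Phi_s(\phi)=\phi+s\omega+\int_0^s\bigl(f(\Phi_\sigma(\phi))-\omega\bigr)\,d\sigma .
\]
Indeed $f-\omega=O(\eps)$, so each coefficient on the right involves only lower coefficients of $\Phi$.

For the normal form, note that $\omega_jp''=Ap'$ makes $(u+\partial_\phi\ord e0 g,\ v-\partial_\omega g)$ another solution of~\eqref{eq:lin} for every smooth $g\colon\Tm\to\R^m$.
In~(ii), use this solution with the real trigonometric polynomial
\[
g(\phi)=\sum_{|k|\le K,\ \langle k,\omega\rangle\ne0}\frac{\hat v_k}{i\langle k,\omega\rangle}\exp(i\langle k,\phi\rangle),
\]
where $\hat v_k$ are the Fourier coefficients of $v$.
This removes the required modes.
\end{proof}

\section{Comparison with solutions of the delay equation}\label{sec:error}

In~\cite{BRW} the perturbed invariant torus is assumed to exist, and it is approximated in the sense of Theorem~\ref{thm:main}.
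The formula of Step~3 also gives an error bound, which needs no smoothness of that torus.

Define the periodic row vector $Z_j$ by $P_0Y(\theta)^{-1}=p'(0)Z_j(\theta)$, so that $Z_jp_j'=1$.
This is the classical phase response curve~\cite{Nakao}, and~\eqref{eq:sol} reads $v_j=Z_j(\phi_j)\eta_j$.
Let $\mathcal T_0=\{\ord E0(\phi,\cdot):\phi\in\Tm\}\subset\Hist$ be the uncoupled torus.

\begin{prop}\label{prop:error}
Let $(e,f)$ be the result of $L$ rounds of the algorithm, and let $E$ be given by~\eqref{eq:E}.
There are $\delta,C>0$ with the following property.
If $|\eps|\le\delta$ and $x\colon\R\to\R^n$ is a solution of~\eqref{eq:DDE} whose histories $x_t$ all lie within $\delta$ of $\mathcal T_0$, then there is a $C^1$ curve $\phi(t)$ such that
\[
\|x_t-E(\phi(t),\cdot)\|+|\dot\phi(t)-f(\phi(t))|\le C|\eps|^{L+1}\qquad\text{for all }t\in\R .
\]
\end{prop}

\begin{proof}
Here $O(\cdot)$ denotes a bound whose constant is independent of $x$, $t$, $\eps$ and the small number $\delta$.
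By continuity, $G$ and $G'$ are bounded near the compact set $\mathcal T_0$.

We first choose the phase.
Consider the $m$ equations $Z_j(\phi_j)(\xi_j-e_j(\phi))=0$.
They hold for $\eps=0$ and $\xi=\ord e0(\phi)$, and there their Jacobian in $\phi$ is $-I$.
As $\ord e0$ is an embedding, the implicit function theorem gives a smooth solution $\phi=\Theta(\xi,\eps)$ for $\xi$ near $\ord e0(\Tm)$ and small $\eps$, with $\Theta(\ord e0(\phi),0)=\phi$.
Applying $\partial_\omega$ to this identity shows that $\partial_\xi\Theta\cdot F=\omega$ at these points.
Let $\phi(t)\in\R^m$ be a lift of $\Theta(x(t),\eps)$. Then $\dot\phi=\omega+O(\delta)$. Put
\[
y=x-e(\phi),\qquad q=\dot\phi-f(\phi),\qquad d=\sup_t\,(|y|+|q|)=O(\delta).
\]
Gronwall's inequality gives $\phi(t+s)-\Phi_s(\phi(t))=O(d)$ for $s\in[-\tau,0]$, and therefore $\|x_t-E(\phi(t),\cdot)\|=O(d)$.
It remains to show that $d=O(|\eps|^{L+1})$.

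From~\eqref{eq:DDE} and the definition of the residual,
\begin{align*}
\dot y&=F(x)-F(e(\phi))+\eps\bigl(G(x_t)-G(E(\phi,\cdot))\bigr)+\Res(e,f)(\phi)-\partial_\phi e(\phi)\,q\\
&=F'(\ord e0(\phi))\,y-\partial_\phi\ord e0(\phi)\,q+O(\delta d+|\eps|^{L+1}).
\end{align*}
Fix $j$ and write $y_j=Y(\phi_j)w$. Since $\dot\phi_j/\omega_j=1+O(\delta)$, we obtain
\[
\dot w+p'(0)\,q_j=Y(\phi_j)^{-1}r,\qquad r=O(\delta d+|\eps|^{L+1}).
\]
Our choice of phase means that $P_0w=0$, so $q_j=Z_j(\phi_j)r$.
For small $\delta$ we have $\dot\phi_j\ge\omega_j/2$.
As $y$ is bounded, it follows as in Step~3 that $\Ps w\to0$ for $t\to-\infty$ and $\Pu w\to0$ for $t\to+\infty$. Hence
\begin{align*}
y_j(t)={}&\int_{-\infty}^tY(\phi_j(t))\Ps Y(\phi_j(\sigma))^{-1}r(\sigma)\,d\sigma\\
&-\int_t^\infty Y(\phi_j(t))\Pu Y(\phi_j(\sigma))^{-1}r(\sigma)\,d\sigma .
\end{align*}
The identity $Y(\theta+2\pi k)=Y(\theta)M^k$ shows that both kernels are $O(\exp(-c|t-\sigma|))$ for a fixed $c>0$.
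Thus $d=O(\delta d+|\eps|^{L+1})$, and for small $\delta$ the term $\delta d$ can be absorbed on the left.
\end{proof}

An invariant torus consists of histories of solutions defined on all of $\R$.
So any invariant torus within $\delta$ of $\mathcal T_0$ lies within $O(|\eps|^{L+1})$ of the torus parametrized by $E$, and its dynamics is given by $f$ to the same accuracy.

\section{Two delay-coupled Stuart--Landau oscillators}\label{sec:sl}

As a check, we recover the second-order reduction of~\cite[Lemma~3.2]{BRW}.
With the radius of the cycles scaled to one and $\alpha,\Omega>0$, the system is
\[
\dot z_1=(\alpha+i\Omega)z_1-\alpha|z_1|^2z_1+\eps\,\mathrm e^{i\rho}\bigl(z_2(t-\tau)-z_1\bigr),
\]
together with the same equation with the indices exchanged.
Here $p(\theta)=\mathrm e^{i\theta}$ and $Y(\theta)(a+ib)=\mathrm e^{i\theta}(a\,\mathrm e^{-2\alpha\theta/\Omega}+ib)$.
If $\eta_j=\mathrm e^{i\phi_j}\zeta_j$ and $\zeta_j$ depends only on $\psi=\phi_1-\phi_2$, then~\eqref{eq:sol} gives
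\[
v_j=\operatorname{Im}\zeta_j,\qquad u_j=\mathrm e^{i\phi_j}\operatorname{Re}\zeta_j/(2\alpha).
\]

Put $\kappa=\rho-\Omega\tau$, $\Delta_1=\kappa-\psi$ and $\Delta_2=\kappa+\psi$.
In the first round $\zeta_j=\mathrm e^{i\Delta_j}-\mathrm e^{i\rho}$, so
\[
\ord f1_j=\sin\Delta_j-\sin\rho,\qquad \ord e1_j=r_j\mathrm e^{i\phi_j},\qquad r_j=\frac{\cos\Delta_j-\cos\rho}{2\alpha}.
\]
In the second round $\Phi_{-\tau}(\phi)=\phi-\tau\omega-\eps\tau\ord f1(\phi)+O(\eps^2)$.
The coefficient of $\eps^2$ in $\operatorname{Im}(\mathrm e^{-i\phi_1}\Res_1)$ is therefore
\[
\ord f2_1=(r_2-r_1)\sin\Delta_1-\tau\ord f1_2\cos\Delta_1 ,
\]
and $\ord f2_2$ follows by exchanging the indices.
Subtracting the two components, we find to second order
\[
\dot\psi=-2\eps\cos\kappa\sin\psi+\eps^2\Bigl(2\tau\sin\rho\sin\kappa\sin\psi-\Bigl(\tau+\frac{\sin^2\kappa}{\alpha}\Bigr)\sin2\psi\Bigr),
\]
in agreement with~\cite{BRW}.

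\section{Discussion and outlook}

The delay affects the construction only through the residual.
Since $G$ carries a factor $\eps$, it never enters the operator that has to be inverted.
At first order the flow in~\eqref{eq:E} is the rotation $\phi+s\omega$, which explains why delays then act as phase shifts.
At higher orders the corrections to this rotation contribute as well.

Step~3 takes no logarithm of the monodromy matrix.
It therefore stays real when there is a simple negative Floquet multiplier, a case in which a constant Floquet matrix as in~\cite{GNR} has to be complex.
On the other hand, it uses the product structure of $F$, whereas~\cite{GNR} also treats more general reducible tori of ordinary differential equations.

As in~\cite{BRW}, the series are not claimed to converge, and persistence of the torus is not part of the theorem; see~\cite{BLZ} for the general theory of persistence for semiflows.
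For oscillators with intrinsic delay, Step~1 still applies.
The linear equation in Step~2 then contains a delay, however, and Step~3 would need a new argument.

\end{document}
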